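\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{resumo}{Abstract}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\PP}{\mathbb{P}_{\kk}}
\newcommand{\Aff}{\mathbb{A}_{\kk}^{2}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}

\title{A short proof that generic foliations on the plane and on Hirzebruch
surfaces have reduced $p$-divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{resumo}\normalfont
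Mendson proved that, in characteristic $p>0$, a generic foliation on the
projective plane or on a Hirzebruch surface has reduced $p$-divisor, provided
that certain degrees are prime to $p$. We give a short proof which treats all
these surfaces at once, by means of one pencil of vector fields and a dimension
count. The proof also removes the conditions involving $p$.
\end{resumo}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Jouanolou \cite{Jou}, a very generic foliation of degree at
least two on the complex projective plane leaves no algebraic curve invariant.
Pereira \cite{Per} found that the situation is quite different in
characteristic $p>0$. There the $p$-th iterate $v^{p}$ of a vector field $v$ is
again a vector field, and invariant curves appear in the locus where $v$ and
$v^{p}$ are parallel.

Let $\FF$ be a foliation on a smooth surface, with local generators $v$. Either
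$v\wedge v^{p}$ vanishes identically, and $\FF$ is called
\textbf{$p$-closed}, or its zeros form a divisor $\Delta_{\FF}$, the
\textbf{$p$-divisor} of $\FF$. This divisor contains every invariant curve. It
was studied by Mendson \cite{Men}, who raised the following problem.

\begin{pro}
Describe the $p$-divisor of a generic foliation on a given surface.
\end{pro}

The main results of \cite{Men} assert that this divisor is reduced on the
projective plane and on the Hirzebruch surfaces, under some arithmetic
conditions. Mendson and Pereira applied them to the irreducible components of
spaces of foliations \cite{MP1,MP2}. We prove the following statements, in
which $\kk$ is an algebraically closed field of any characteristic $p>0$.

\begin{theorem}\label{plane}
For every $d\geq 1$, the $p$-divisor of a generic foliation of degree $d$ on
$\PP^{2}$ is reduced.
\end{theorem}

\begin{theorem}\label{hirz}
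Let $n,d_{1},d_{2}\geq 0$ be integers. On the Hirzebruch surface $\Sigma_{n}$
over $\kk$, let $F$ be a fiber of the ruling and $M_{n}$ a section with
$M_{n}^{2}=n$. The $p$-divisor of a generic foliation with normal bundle
$N\equiv(d_{1}-n+2)F+(d_{2}+2)M_{n}$ is reduced.
\end{theorem}

These are Theorems 1 and 2 of \cite{Men}, without the hypothesis $p\nmid d-1$
in the first and the hypothesis $p\nmid d_{i}$ (for $d_{i}\neq0$) in the second.

The proof in \cite{Men}, which is the only earlier one we know, produces an
example for each surface and each normal bundle. It determines the components
of the $p$-divisor of some foliations of low degree by intersection theory,
pulls these foliations back by power maps, and passes from $\Sigma_{n}$ to
$\Sigma_{n+1}$ by elementary transformations. The arithmetic conditions come
from the power maps, which must be separable.

We count dimensions instead. It is enough to see that having a singular
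$p$-divisor at a given point of the affine plane imposes at least two conditions
on the foliation. This holds because \emph{every} member of the pencil
\[
(a+bx)(\partial_{x}+y\partial_{y})+b\,\partial_{y},
\qquad [a:b]\in\PP^{1},
\]
has smooth $p$-divisor on the affine plane. The same pencil serves for all the
surfaces and all the nontrivial cotangent bundles in the theorems.

The incidence argument is modeled on the classical proof of Bertini's theorem
\cite[II.8.18]{Har}, and the pencil is built from Euler's differential equation
for the factorial series \cite{Eul}. The diagonal vector field of
Example~\ref{diagonal} and the use of equations of Riccati type already occur
in \cite{Men}, as does the openness in Lemma~\ref{open} (stated there for
$p>2$, with another proof). No result of \cite{Men} is used.

\subsection{Organization of the paper}
Section~\ref{notation} lists the notation. Section~\ref{foliations} recalls the
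$p$-divisor, computes it for the pencil, and sets up coordinates on the
surfaces. Both theorems are proved in Section~\ref{generic}.

\section{Notation}\label{notation}

\begin{itemize}
\item $X=$ a smooth projective surface over $\kk$, with canonical bundle
$K_{X}$. Points are closed points, and $\mm_{Q}$ is the maximal ideal at $Q$.
\item $L=$ a line bundle on $X$.
\item $V=H^{0}(X,T_{X}\otimes L)$, regarded as an affine space.
\item $\equiv$ $=$ numerical equivalence. On $\Sigma_{n}$ it agrees with linear
equivalence.
\item Generic $=$ belonging to a suitable nonempty Zariski open subset.
\end{itemize}

\section{The \texorpdfstring{$p$}{p}-divisor of a foliation on a surface}
\label{foliations}

A \textbf{foliation} on $X$ with \textbf{cotangent bundle} $L$ is a section
$v\in V$ with finitely many zeros, taken up to a nonzero constant. Its
\textbf{normal bundle} is $N=L\otimes K_{X}^{-1}$. Since
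$T_{X}\otimes L\cong\Omega_{X}^{1}\otimes N$, this agrees with the description
by twisted $1$-forms.

\subsection{The section \texorpdfstring{$s(v)$}{s(v)}}

For a rational vector field $v$ put $s(v)=v\wedge v^{p}$. In local coordinates,
\[
s(v)=\bigl(v(x)\,v^{p}(y)-v(y)\,v^{p}(x)\bigr)\,\partial_{x}\wedge\partial_{y}.
\]
For an element $f$ and a derivation $v$ of a commutative ring of characteristic
$p$, Hochschild's formula reads $(fv)^{p}=f^{p}v^{p}+(fv)^{p-1}(f)\,v$
\cite[Theorem 25.5]{Mat}. Hence
\begin{equation}\label{scale}
s(fv)=f^{p+1}s(v).
\end{equation}
Computing in local trivializations of $L$, we therefore obtain a section $s(v)$
of $K_{X}^{-1}\otimes L^{p+1}$ for each $v\in V$. Formula \eqref{scale} remains
valid when $f$ is a section of $L$ and $v$ is a vector field.

\begin{dfn}
The foliation $\FF$ given by $v\in V$ is \textbf{$p$-closed} if $s(v)=0$.
Otherwise its \textbf{$p$-divisor} $\Delta_{\FF}$ is the divisor of zeros of
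$s(v)$.
\end{dfn}

Consider the incidence set
\[
I=\{(Q,v)\in X\times V \mid s(v)\text{ vanishes to order at least $2$ at }Q\},
\]
and denote by $Z(v)\subset X$ its fiber over $v$ and by $B(Q)\subset V$ its
fiber over $Q$. Locally, $I$ is cut out by the coefficient of $s(v)$ and its two
partial derivatives. These are regular functions of $(Q,v)$, homogeneous of
degree $p+1$ in $v$. So $I$ is closed and each $B(Q)$ is a closed cone.

\begin{lemma}\label{open}
The set $\mathcal{R}=\{v\in V\mid Z(v)\text{ is finite}\}$ is open in $V$. Its
elements are exactly the sections which define a foliation that is not
$p$-closed and has reduced $p$-divisor.
\end{lemma}

\begin{proof}
The projection $I\to V$ is proper, and the fiber dimension of a proper morphism
is upper semicontinuous on the target \cite[13.1.5]{EGA}. So $\mathcal{R}$ is
open. If $s(v)=0$, then $Z(v)=X$. Otherwise $Z(v)$ is the singular locus of the
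divisor of $s(v)$, which is finite if and only if this divisor is reduced.
Finally, a curve of zeros of $v$ lies in $Z(v)$ by \eqref{scale}, so every
$v\in\mathcal{R}$ has finitely many zeros.
\end{proof}

\subsection{Vector fields on \texorpdfstring{$\Aff$}{A2}}

\begin{ex}\label{diagonal}
Fix $\lambda\in\kk\setminus\mathbb{F}_{p}$ and let
$\xi=x\partial_{x}+\lambda y\partial_{y}$. Then
$\xi^{p}=x\partial_{x}+\lambda^{p}y\partial_{y}$, so
$s(\xi)=(\lambda^{p}-\lambda)\,x\partial_{x}\wedge y\partial_{y}\neq0$.
\end{ex}

The next lemma contains the main computation of the paper.

\begin{lemma}\label{pencil}
Let $u=\partial_{x}+y\partial_{y}$ and $w=xu+\partial_{y}$. For every
$(a,b)\in\kk^{2}\setminus\{0\}$, the section $s(au+bw)$ vanishes to order at
most one at each point of $\Aff$.
\end{lemma}

\begin{proof}
We have $u^{p}=y\partial_{y}$, so $s(u)=y\,\partial_{x}\wedge\partial_{y}$. This
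settles the case $b=0$. If $b\neq0$, then
$au+bw=b\bigl((x+a/b)u+\partial_{y}\bigr)$ is a constant multiple of a translate
of $w$ in the $x$-direction. It thus suffices to treat $w$.

Write $w=x\eta$, where $\eta=\partial_{x}+(y+x^{-1})\partial_{y}$. Then
$\eta(x)=1$ and $\eta^{p}(x)=0$. Each application of $\eta$ replaces $y$ by
$y+x^{-1}$ and differentiates the functions of $x$, so by induction
\[
\eta^{m}(y)=y+\sum_{j=0}^{m-1}\partial_{x}^{\,j}(x^{-1})
=y+\sum_{j=0}^{m-1}(-1)^{j}j!\,x^{-j-1}\qquad(m\geq1).
\]
By \eqref{scale} we get $s(w)=h\,\partial_{x}\wedge\partial_{y}$, where
\[
h=x^{p+1}\eta^{p}(y)=x^{p+1}y+\sum_{j=0}^{p-1}(-1)^{j}j!\,x^{p-j}.
\]
The derivative $\partial_{y}h=x^{p+1}$ vanishes only on the line $x=0$, and on
this line $\partial_{x}h=(-1)^{p-1}(p-1)!\neq0$. So $dh$ vanishes nowhere.
\end{proof}

\subsection{Global equations on \texorpdfstring{$\PP^{2}$}{P2} and
\texorpdfstring{$\Sigma_{n}$}{Sigma n}}\label{global}

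We use the usual homogeneous coordinates \cite[Chapter 5]{CLS}. On $\PP^{2}$ we
call them $x_{0},y_{0},z$. On $\Sigma_{n}$ they are $x_{0},x_{1},y_{0},y_{1}$,
of bidegrees $(1,0),(1,0),(0,1),(-n,1)$, and the polynomials of bidegree
$(d_{1},d_{2})$ are the sections of $\OO(d_{1}F+d_{2}M_{n})$.

For $d\geq1$ and $d_{1},d_{2}\geq0$, the table below specifies the bundle $L$,
a chart $U\cong\Aff$ with coordinates $x,y$, and two sections $\sigma,\tau$ of
$L$. When $n=0$ we exchange the two rulings, if necessary, so that
$d_{1}\geq d_{2}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
X & L & U & (x,y) & \sigma & \tau\\ \hline
\PP^{2} & \OO(d-1) & z\neq0 & \bigl(\frac{x_{0}}{z},\frac{y_{0}}{z}\bigr)
 & z^{d-1} & x_{0}^{d-1}\\
\Sigma_{n} & \OO(d_{1}F+d_{2}M_{n}) & x_{1}y_{1}\neq0
 & \bigl(\frac{x_{0}}{x_{1}},\frac{y_{0}}{x_{1}^{n}y_{1}}\bigr)
 & x_{1}^{d_{1}+nd_{2}}y_{1}^{d_{2}} & x_{0}^{d_{1}}y_{0}^{d_{2}}
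\end{array}
\]

\begin{lemma}\label{charts}
In both cases the following hold.
\begin{enumerate}[(i)]
\item The fields $\partial_{x},\partial_{y},x\partial_{x},y\partial_{y}$ are
regular on $X$.
\item The divisor $D$ of the section $x\partial_{x}\wedge y\partial_{y}$ of
$K_{X}^{-1}$ is reduced.
\item The section $\sigma$ has no zero on $U$, and $\tau$ has finitely many
zeros on $X\setminus U$.
\item If $L$ is not trivial, then $x\sigma$ is a regular section of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The four fields are induced by polynomial derivations which preserve the
grading. They are
$z\partial_{x_{0}},\,z\partial_{y_{0}},\,x_{0}\partial_{x_{0}},\,
y_{0}\partial_{y_{0}}$ on $\PP^{2}$, and
$x_{1}\partial_{x_{0}},\,x_{1}^{n}y_{1}\partial_{y_{0}},\,
x_{0}\partial_{x_{0}},\,y_{0}\partial_{y_{0}}$ on $\Sigma_{n}$.

(ii) The standard charts have coordinates $(x',y')=(x,y)$, $(1/x,y/x)$,
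$(1/y,x/y)$ on $\PP^{2}$, and $(x',y')=(x,y^{\pm1})$,
$(1/x,(y/x^{n})^{\pm1})$ on $\Sigma_{n}$. These monomial changes have
determinant $\pm1$, so
$x\partial_{x}\wedge y\partial_{y}=\pm x'y'\,\partial_{x'}\wedge\partial_{y'}$
in every chart.

Item (iii) is read from the table. For (iv), if $L$ is not trivial then
$d-1\geq1$, respectively $d_{1}+nd_{2}\geq1$. So the denominator of $x$ divides
$\sigma$.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-divisor for generic foliations on
\texorpdfstring{$\PP^{2}$}{P2} and \texorpdfstring{$\Sigma_{n}$}{Sigma n}}
\label{generic}

Foliations of degree $d$ on $\PP^{2}$ have cotangent bundle $\OO(d-1)$. Since
$K_{\Sigma_{n}}\equiv(n-2)F-2M_{n}$, those of Theorem~\ref{hirz} have cotangent
bundle $\OO(d_{1}F+d_{2}M_{n})$. Theorems~\ref{plane} and~\ref{hirz} are
therefore the two cases of the following statement.

\begin{thmA}
Let $(X,L)$ be one of the pairs of Section~\ref{global}. A generic foliation on
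$X$ with cotangent bundle $L$ is not $p$-closed and has reduced $p$-divisor.
\end{thmA}

\begin{proof}
By Lemma~\ref{open}, we have to show that $\mathcal{R}$ is not empty. By
Example~\ref{diagonal} and Lemma~\ref{charts}(i),(ii), the field $\xi$ is
regular on $X$ and $s(\xi)$ has the reduced divisor $D$. If $L$ is trivial, then
$\xi\in\mathcal{R}$ and we are done. Assume that $L$ is not trivial. We bound
the dimension of $B(Q)$ at all but finitely many points $Q$.

\medskip\noindent\textbf{Points of $U$.}
By Lemma~\ref{charts}(i),(iv), the sections $\sigma u$ and
$\sigma w=(x\sigma)u+\sigma\partial_{y}$ belong to $V$. They span a line in
$\mathbb{P}(V)$. For $Q\in U$ we have $\sigma(Q)\neq0$, so by
Lemma~\ref{pencil} this line is disjoint from $\mathbb{P}(B(Q))$. A hypersurface
of a projective space meets every line. Hence
\[
\dim B(Q)\leq\dim V-2\qquad(Q\in U).
\]

\noindent\textbf{Points at infinity.}
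Let $C$ be the curve $X\setminus U$, and let $S\subset C$ be the set of points
where $\tau$ vanishes or $D$ is singular. It is finite by
Lemma~\ref{charts}(ii),(iii). At a point $Q\in C\setminus S$, the section
$s(\tau\xi)=\tau^{p+1}s(\xi)$ vanishes to order at most one. So
$\tau\xi\notin B(Q)$, and
\[
\dim B(Q)\leq\dim V-1\qquad(Q\in C\setminus S).
\]

The sets $U$, $C\setminus S$ and $S$ cover $X$ and have dimension at most $2$,
$1$ and $0$. The part of $I$ above each of them thus has dimension at most
$\dim V$, and so $\dim I\leq\dim V$. It follows that the generic fiber $Z(v)$ of
$I\to V$ is finite, possibly empty. Thus $\mathcal{R}\neq\emptyset$.
\end{proof}

\begin{rem}
The same count gives a reduced generic $p$-divisor on \emph{any} smooth
projective surface $X$, as soon as $V$ maps onto
$T_{X}\otimes L\otimes\OO_{X,Q}/\mm_{Q}^{p+1}$ for every $Q$. This holds for all
large powers of an ample bundle. Indeed, a derivation lowers the order of
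vanishing by at most one, so $s(v)$ modulo $\mm_{Q}^{2}$ depends only on $v$
modulo $\mm_{Q}^{p+1}$. Take local parameters $x,y$ and a trivialization of $L$
at $Q$, and choose two elements of $V$ congruent to $u$ and $w$ modulo
$\mm_{Q}^{p+1}$. By Lemma~\ref{pencil} they span a line disjoint from
$\mathbb{P}(B(Q))$. So $\dim B(Q)\leq\dim V-2$ for all $Q$, and again
$\dim I\leq\dim V$.
\end{rem}

\end{document}
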